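\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\jm}{\langle\mu\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Plane waves with strong singularities\\ that superstrings can cross}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strings are known to cross a plane wave singularity with finite excitation when the tidal forces grow more slowly than $1/|u|$. We show that free type IIB superstrings also cross a large class of strong singularities, at which every volume is crushed to zero. These waves are supported by Ramond-Ramond flux and may contain a vacuum component that diverges as any power. Without expanding in the amplitude of the wave, we prove that mode creation falls faster than any power of the level, uniformly in the resolution, so that all moments of the mass stay bounded. The resolved evolution operators converge to a unitary operator which depends on the resolution through a single angle. For a suitable dilaton the back reaction of scalar probes vanishes at the singularity. The threshold is sharp: a flux supported wave with profile $|u|^{-\alpha}$ has a resolution with bounded mass if and only if $\alpha>2$. At $\alpha=2$ the obstruction holds however many scales the resolution contains.
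\end{abstract}

\section{Introduction}

Plane waves,
\begin{equation}\label{metric}
ds^2=du\,dv+F_{ij}(u)x^ix^j\,du^2+dx^idx^i ,
\end{equation}
are among the few backgrounds in which one can ask exactly how a string responds to a curvature singularity. In the light cone gauge the world sheet theory is free, with masses that depend on time. The wave is singular where $F_{ij}$ diverges. The standard test, due to Horowitz and Steif \cite{HS}, is to smooth out the singularity, send a string through, and ask whether its mass stays bounded as the smoothing is removed.

The singularities known to pass this test are very mild. For the vacuum wave $F_{ij}x^ix^j=|u|^{-\alpha}(x^2-y^2)$, de Vega and S\'anchez \cite{dVS} found in the Born approximation that the mass is finite for $\alpha<1$ and infinite for $1\le\alpha<2$. David \cite{David} studied the range $\alpha<1$, where the singularity is weak in the sense of Tipler \cite{Tipler}. He showed that scalar probes have a bounded stress tensor, continued the string modes and the metric through $u=0$, estimated mode creation to second order, and constructed resolutions.

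Work on strong singularities has centred on $F_{ij}=-\lambda\delta_{ij}/u^2$, which arises in Penrose limits of cosmological singularities. Papadopoulos, Russo and Tseytlin \cite{PRT} solved this model and proposed a continuation without mode creation, which is not derived from smooth backgrounds. Craps, De Roo and Evnin \cite{CDE} showed that for $\lambda>0$ no resolution with a single scale gives a finite mass, while for $\lambda<0$ the string coupling blows up. They left open the possibility of further scales hidden at the singularity. Separately, a coupling to background fields was found to reduce the excitation in a shock wave \cite{Maeda}, and \cite{David} points to this as a possible way of resolving singularities. We know of no strong singularity at weak coupling that has been shown to pass the test.

In this paper we find a large class of them. They are type IIB plane waves with five-form flux $\mu(u)$, which we call admissible and define in section 2.1. They include $F=-|u|^{-\alpha}$ for every $\alpha>2$. They also include the vacuum profile of \cite{David} for \emph{every} $\alpha$, provided that it is accompanied by enough flux. The flux gives all world sheet fields a mass, and if this mass grows faster than $1/|u|$ the evolution becomes more adiabatic as the singularity is approached. We prove the following, at any fixed light cone momentum.
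\begin{itemize}
\item[(i)] In any resolution of an admissible wave, the bosonic and fermionic Bogoliubov coefficients at level $n$ obey $\|B_n\|\le C_Nn^{-N}$ for every $N$, with $C_N$ independent of the resolution parameter. All moments of the outgoing mass are uniformly bounded.
\item[(ii)] If $\int\mu\,du$ tends to an angle $\theta$ modulo $2\pi$, the resolved evolution operators converge strongly, up to an overall phase, to a unitary operator. The limit depends on the resolution only through $\theta$, and every $\theta$ occurs.
\item[(iii)] The dilaton may be constant. It may also be chosen to run to weak coupling in such a way that the back reaction of a scalar wave packet, in any freely falling frame, tends to zero at the singularity.
\item[(iv)] For the flux supported wave $F=-c^2|u|^{-\alpha}$ with $0<\alpha\le2$, the mass diverges in every smooth plane wave resolution with arbitrary polarization, dilaton and Ramond-Ramond fields. For $\alpha=2$ this also holds when the wave is supported by the dilaton, which settles the question of \cite{CDE} for such resolutions.
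\end{itemize}
Thus among the flux supported power laws, the string crosses exactly those that are more singular than $1/u^2$. The flux is essential, and we make no new claim about vacuum waves. The strings are free throughout.

The tools are classical. For (i) we use repeated adiabatic diagonalization \cite{adiabatic}, and the point is that it is uniform up to and across the singularity. The angle $\theta$ is the analogue of the phase that Case \cite{Case} introduced for singular attractive potentials in quantum mechanics. For (iv) we use entire functions of exponential type \cite{Boas}.

Section 2 introduces the backgrounds, shows that they are strongly singular and proves (iii). Section 3 continues the string modes through the singularity. Section 4 tests this continuation and proves (i), (ii) and (iv), and section 5 concludes. The adiabatic estimates are derived in appendix A, and the case $\alpha=2$ is treated in appendix B.

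\section{Plane waves with strong singularities}

Here we define the waves and their resolutions, and then examine them with geodesics and with scalar fields. We set $\alpha'=1$. A dot denotes $d/du$, and $C$ denotes constants that do not depend on the resolution parameter.

\subsection{A singular plane wave supported by flux}

Take \eqref{metric}, with $i=1,\dots,8$, as the string frame metric of type IIB supergravity. Add a dilaton $\Phi(u)$ and the five-form
\begin{equation}
e^{\Phi}F_5\propto\mu(u)\,du\wedge(dx^{1}dx^{2}dx^{3}dx^{4}+dx^{5}dx^{6}dx^{7}dx^{8}),
\end{equation}
which is closed and self dual for any $\mu$. We normalize $\mu$ so that constant $\mu$ and $\Phi$ with $F=-\mu^2$ give the maximally supersymmetric wave \cite{BFHP}. The only remaining field equation is $R_{uu}+2\ddot\Phi=8\mu^2$, where $R_{uu}=-\tr F$. Its solution is
\begin{equation}\label{F}
F=-\mu^2+Q,\qquad Q=W+\tfrac14\ddot\Phi ,
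\end{equation}
where $W(u)$ is an arbitrary symmetric traceless matrix, the vacuum component of the wave. We choose
\begin{equation}\label{dil}
e^{\Phi}=g_s\jm^{-\gamma},\qquad \jm=\sqrt{1+\mu^2},\qquad\gamma\ge0 .
\end{equation}
The coupling never exceeds $g_s$, and it is constant for $\gamma=0$.

We call the wave \emph{admissible} if $\mu\ge0$ and $W$ are smooth for $u\ne0$ and vanish for $|u|\ge T$, if $\mu\to\infty$ as $u\to0$, and if for some $0<\rho<1$
\begin{gather}
|\partial_u^j\mu|\le C_j\jm^{1+j\rho},\qquad \|\partial_u^jW\|\le C_j\jm^{(2+j)\rho}\qquad(j=0,1,2,\dots),\label{A}\\
\int_{-T}^T\jm^{2\rho-1}du<\infty .\label{B}
\end{gather}
By the chain rule $|\partial_u^j\Phi|\le C_j\jm^{j\rho}$ for $j\ge1$, so $Q$ obeys the same bounds as $W$. The conditions restrict only the behaviour near $u=0$. They hold in the following examples.
\begin{itemize}
\item[(a)] $\mu=c|u|^{-\alpha/2}$ and $W=0$, with $\alpha>2$. Take $\rho=2/\alpha$.
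\item[(b)] $W=|u|^{-\alpha}\diag(1,-1,0,\dots,0)$ with any $\alpha>0$, and $\mu=c|u|^{-\beta}$ with $\beta>\max(1,\alpha-1)$. Take $\rho=\max(1,\alpha/2)/\beta$.
\item[(c)] $\mu=e^{1/|u|}$ and $W=0$. Take $\rho=1/2$.
\end{itemize}

A \emph{resolution} of an admissible wave is a family of smooth pairs $(\mu_a,W_a)$, with $a\to0$, which vanish for $|u|\ge T$, obey \eqref{A} with constants independent of $a$, satisfy $0\le\mu_a\le C\jm$, and converge to $(\mu,W)$ with all derivatives on compact subsets of $u\neq0$. The metric and dilaton are given by \eqref{F} and \eqref{dil}, so each member solves the field equations. We always take $a$ small, and drop the label when there is no ambiguity.

In examples (a) and (b) one may replace $|u|$ by $\sqrt{u^2+a^2}$ near the origin. For a general admissible wave, take a smooth $0\le\zeta\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
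\begin{equation}\label{res}
\mu_a=\frac1a\int_0^{a\mu}\zeta(s)\,ds,\qquad W_a=\zeta(a\mu)\,W .
\end{equation}
This changes nothing where $a\mu\le1$. Where $a\mu\ge2$ it gives a slab of the maximally supersymmetric wave. In between, $\mu_a$, $\mu$ and $1/a$ are comparable, so \eqref{A} holds uniformly.

The case $j=1$ of \eqref{A} gives $|\partial_u\jm^{-\rho}|\le C$. Integrating this, we obtain
\begin{equation}\label{lower}
\jm^{-\rho}\le C|u|,\qquad \limsup_{a\to0}\,\sup_{|u|\le\delta}\langle\mu_a\rangle^{-\rho}\le C\delta .
\end{equation}
In particular $\mu$ grows at least as fast as $|u|^{-1/\rho}$, and $\int\mu\,du=\infty$.

\subsection{The singularity is strong}

On a timelike geodesic $u$ is $q$ times the proper time, for a constant $q$, so $u=0$ is reached in finite proper time. The other coordinates obey $\ddot x=Fx$ and $\dot v=-q^{-2}-x\cdot Fx-\dot x^2$. Appendix A.2 shows that every solution of $\ddot x=Fx$ satisfies
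\begin{equation}\label{xbound}
|x|\le C\jm^{-1/2},\qquad|\dot x|\le C\jm^{1/2}\qquad(|u|\le T).
\end{equation}
This holds on either side of the singularity, and uniformly in a resolution for fixed initial data. A parallel orthonormal frame along the geodesic is
\begin{equation}\label{frame}
e_0=q(\partial_u+\dot v\,\partial_v+\dot x^i\partial_i),\qquad e_9=e_0+\frac2q\,\partial_v,\qquad e_i=\partial_i-2\dot x^i\partial_v .
\end{equation}
In this frame the Jacobi fields obey $\ddot\eta^9=0$ and $\ddot\eta^i=F_{ij}\eta^j$. The component $\eta^9$ is bounded, and the eight others obey \eqref{xbound}. The volume spanned by any nine Jacobi fields normal to the geodesic is therefore $O(\mu^{-4})$ and tends to zero. Every admissible wave is strongly singular in the sense of \cite{Tipler}.

\subsection{Scalar fields in a strongly singular plane wave}

We now apply the back reaction test of \cite{David}. A massless scalar minimally coupled in the Einstein frame obeys $\nabla^\mu(e^{-2\Phi}\partial_\mu\phi)=0$. It contributes $\partial_\mu\phi\,\partial_\nu\phi$ to the source of $R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi$. Take $\phi=e^{\Phi}\,{\rm Re}\,(e^{iwv}\chi(u,x))$, with $w\ne0$ and with $\chi(-T,x)$ a Schwartz function. Since $(\nabla\Phi)^2=\Box\Phi=0$, the wave equation becomes
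\begin{equation}\label{schr}
i\partial_u\chi=-\frac1{4w}\partial_i\partial_i\chi-w\,(x\cdot Fx)\,\chi .
\end{equation}
This is the Schr\"odinger equation of the oscillator $\ddot x=Fx$. By \eqref{xbound}, the Heisenberg position and momentum at time $u$ are linear combinations of the initial ones, with coefficients $O(\jm^{-1/2})$ and $O(\jm^{1/2})$ respectively. For all multi-indices $I,J$ it follows that
\[
\|x^I\partial^J\chi(u)\|_{L^2}\le C_{IJ}\jm^{(|J|-|I|)/2}.
\]
Equivalently, $\chi=\jm^2\tilde\chi(u,\jm^{1/2}x)$ with $\tilde\chi(u,\cdot)$ bounded in the Schwartz space. Using \eqref{schr} and $\|F\|\le C\jm^2$, we get
\[
|\chi|\le C\jm^2,\qquad|\partial_i\chi|\le C\jm^{5/2},\qquad|\partial_u\chi|\le C\jm^3 .
\]
In the frame \eqref{frame} we have $|\dot x|\le C\jm^{1/2}$ and $|\dot v|\le C\jm$. Also $|\dot\Phi|\le C\jm^\rho$. Hence each frame component of $\partial\phi$ is at most $Ce^\Phi\jm^3$, and
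\begin{equation}
|e_A(\phi)\,e_B(\phi)|\le Cg_s^2\jm^{6-2\gamma}.
\end{equation}
For $\gamma\ge3$ the source is bounded, uniformly in the resolution. For $\gamma>3$ it vanishes at the singularity. This proves (iii).

For these values of $\gamma$ the Einstein frame affine parameter $\int e^{-\Phi/2}du$ diverges at $u=0$, although the string gets there in finite world sheet time. For $\gamma=0$ the two frames agree, but we claim no bound on the back reaction. Everything below about admissible waves holds for all $\gamma\ge0$.

\section{Strings in strongly singular plane waves}

In this section we show that the string modes have a natural continuation through $u=0$, labelled by one angle.

In the light cone gauge $U=p\tau$, the Green-Schwarz action on a plane wave is quadratic \cite{Metsaev,GS}. The transverse coordinates have the mass matrix $-F$. The two eight component fermions are coupled by $\mu\Gamma^{1234}$. We absorb $\Gamma^{1234}$, which squares to one, into the second fermion and combine the two into $\psi$. With $u$ as time and $k=n/p$, the coefficients of $e^{in\sigma}$ obey
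\begin{align}
&\ddot X_n+(k^2+\mu^2-Q)X_n=0,&&X_n\in\mathbb C^8,\label{bos}\\
&\dot\psi_n=(-ik\sigma_3+i\mu\sigma_2)\psi_n,&&\psi_n\in\mathbb C^2\otimes\mathbb C^8 .\label{fer}
\end{align}
The Pauli matrices act on $\mathbb C^2$. These equations are all that we need from the world sheet theory.

At a weak singularity one matches $X_n$ and $\dot X_n$ at $u=0$ \cite{David}. Here $X_n\to0$ and $\dot X_n$ is unbounded, so we match amplitudes instead. Near the origin define
\begin{equation}\label{z}
z=\frac1{\sqrt{2\mu}}\begin{pmatrix}\mu X_n+i\dot X_n\\ \mu X_n-i\dot X_n\end{pmatrix}\ \ \text{for bosons},\qquad z=e^{i\pi\sigma_1/4}\psi_n\ \ \text{for fermions}.
\end{equation}
Fix $n\ge0$ and let $P^z(u_2,u_1)$ be the matrix that takes $z(u_1)$ to $z(u_2)$. Appendix A.2 shows that for $|u_1|,|u_2|\le\delta$
\begin{equation}\label{near}
\Big\|P^z(u_2,u_1)-\exp\Big(-i\sigma_3\int_{u_1}^{u_2}\mu\,du\Big)\Big\|\le\varepsilon(\delta),\qquad\lim_{\delta\to0}\varepsilon(\delta)=0 .
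\end{equation}
In the singular wave $u_1$ and $u_2$ lie on the same side of the origin. In a resolution they are unrestricted, $\mu$ is replaced by $\mu_a$, and $a<a_0(\delta)$.

Put $\varphi(u)=\int_{-T}^u\mu$ for $u<0$ and $\varphi(u)=-\int_u^T\mu$ for $u>0$. By \eqref{near} and the Cauchy criterion, the limits
\begin{equation}
z_\pm=\lim_{u\to0^\pm}e^{i\varphi(u)\sigma_3}z(u)
\end{equation}
exist, and each determines the solution on its own side. We continue the modes by
\begin{equation}\label{match}
z_+=e^{-i\theta\sigma_3}z_- ,
\end{equation}
with the same angle $\theta$ for all levels, all polarizations, and both bosons and fermions. Each bosonic mode shrinks to zero like $\mu^{-1/2}$ and expands again.

\section{Tests for the extended background}

We first show that the string is only finitely excited. We then show that \eqref{match} is the limit of the smooth evolutions. Last, we show that the weaker flux supported singularities cannot be crossed.

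\subsection{Mode creation}

For $|u|\ge T$ and $n\ge1$, the vectors
\[
y=\frac{1}{\sqrt{2k}}\begin{pmatrix}kX_n+i\dot X_n\\ kX_n-i\dot X_n\end{pmatrix},\qquad y=\psi_n
\]
consist, up to normalization, of the annihilation operators of one chirality and the creation operators of the other. In a smooth wave
\begin{equation}
y(T)=\cT_n\,y(-T),\qquad\cT_n=\begin{pmatrix}A_n&B_n\\B_n'&A_n'\end{pmatrix},
\end{equation}
where $\cT_n\in U(8,8)$ for bosons and $\cT_n\in U(16)$ for fermions. In both cases $B_n$ and $B_n'$ have the same Hilbert-Schmidt norm, which we denote by $\|B_n\|$. Let $\cN_n$ count all outgoing quanta at level $n$, so that $M^2=2\sum_nn\,\cN_n$. For an incoming massless state
\begin{equation}\label{mass}
\langle M^2\rangle=4\sum_{n\ge1}n\left(\|B_n^{\rm bos}\|^2+\|B_n^{\rm fer}\|^2\right).
\end{equation}

Consider a resolution of an admissible wave, and let $\Omega=\sqrt{k^2+\mu^2}$. Appendix A.1 constructs, for each $m$, a linear change of variables that reduces to $y$ for $|u|\ge T$ and brings \eqref{bos} and \eqref{fer} to the form
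\begin{equation}\label{normal}
\dot y=(-i\Omega\sigma_3+D+E)\,y,\qquad\|E\|\le C_m\Omega^{\rho-m(1-\rho)} .
\end{equation}
Here $D$ is block diagonal and anti-Hermitian, and $C_m$ depends on neither $n\ge1$ nor $a$. Given $N$, choose $m$ so that the exponent is at most $-N$. Since $\Omega\ge k$, we then have $\|E\|\le Cn^{-N}$ at all times.

Without $E$ the evolution would be block diagonal and unitary. By the Dyson series, $\cT_n$ differs from that evolution by at most $\exp(\int_{-T}^T\|E\|\,du)-1$ in operator norm. Hence $\cT_n$ is bounded uniformly in $n$ and $a$, and
\begin{equation}\label{main}
\|B_n^{\rm bos}\|+\|B_n^{\rm fer}\|\le C_N\,n^{-N}\qquad\text{for every }N .
\end{equation}
Neither the amplitude of the wave nor $p$ has been assumed small.

Now take an incoming state with finitely many oscillators and any state of the zero modes. By Wick's theorem $\langle\cN_n^r\rangle$ is a polynomial in the entries of the $\cT_n$ and their conjugates, so it is bounded uniformly in $a$. If level $n$ is initially empty, every term contains an entry of $B_n$ or $B_n'$, and \eqref{main} gives $\langle\cN_n^r\rangle\le C_{r,N}\,n^{-N}$. The $\cN_n$ commute, so Minkowski's inequality applies:
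\begin{equation}
\langle(M^2)^r\rangle^{1/r}\le2\sum_nn\,\langle\cN_n^r\rangle^{1/r}\le C_r\qquad(r=1,2,\dots).
\end{equation}
This proves (i).

\subsection{Nonsingular backgrounds close to the extended one}

Let $\theta_a=\int_{-T}^T\mu_a\,du$, and suppose that $e^{i\theta_a}\to e^{i\theta}$. Every sequence $a\to0$ has a subsequence with this property. For the resolution \eqref{res}, $\theta_a$ is continuous in $a$ and tends to infinity, so every $\theta$ is obtained.

Fix $n\ge0$ and a small $\delta$. On $\delta\le|u|\le T$ the resolved propagators converge to those of the singular wave, because the coefficients converge. Also
\[
\int_{-\delta}^\delta\mu_a\,du=\theta_a+\varphi(\delta)-\varphi(-\delta)+o(1).
\]
So \eqref{near} gives
\begin{equation}
\limsup_{a\to0}\Big\|e^{i\varphi(\delta)\sigma_3}P_a^z(\delta,-\delta)\,e^{-i\varphi(-\delta)\sigma_3}-e^{-i\theta\sigma_3}\Big\|\le\varepsilon(\delta).
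\end{equation}
In the singular wave, the map from the data at $-T$ to $e^{i\varphi(-\delta)\sigma_3}z(-\delta)$ has a limit as $\delta\to0$. So does the map from $e^{i\varphi(\delta)\sigma_3}z(\delta)$ to the data at $T$. Letting first $a\to0$ and then $\delta\to0$, we see that each transfer matrix, including those of the zero modes, converges to the one defined by \eqref{match}. The limit inherits \eqref{main} and the bounds on the moments. Different values of $e^{i\theta}$ give different limits, so the convergence of $e^{i\theta_a}$ is also necessary.

It remains to pass to the Fock space. Level $n$ has finitely many degrees of freedom. Its transfer matrices are therefore implemented by a unitary $\cU_{a,n}$, which is unique up to a phase and, up to that phase, strongly continuous in the matrices. For $n$ above some $n_0$ independent of $a$, the vacuum amplitude is nonzero by \eqref{main}, and we fix the phase by making it positive. For $n\le n_0$ we choose the phases so that $\cU_{a,n}$ converges. The probability that an empty level stays empty is at least $1-\langle\cN_n\rangle$, so for $n>n_0$
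\begin{equation}
\|(\cU_{a,n}-1)|0\rangle\|^2=2-2\langle0|\cU_{a,n}|0\rangle\le2\langle\cN_n\rangle\le Cn^{-4}.
\end{equation}
The norms on the left are summable uniformly in $a$. Hence $\cU_a=\bigotimes_n\cU_{a,n}$ converges on the dense set of states with finitely many excited levels, uniformly in $a$. The same holds for the inverses, and for the limiting factors. Thus $\cU_a$ and the product $\cU_\theta$ of the limiting factors are unitary. Each factor converges and the tails are uniformly small, so $\cU_a\to\cU_\theta$ strongly. These operators commute with translations in $\sigma$ and therefore preserve level matching. This proves (ii).

\subsection{Weaker singularities cannot be crossed}

Let $h$ be a smooth even function, equal to $1$ near the origin and to $0$ for $|u|\ge T$. Consider the wave with constant dilaton and
\begin{equation}\label{power}
\mu=c\,h(u)\,|u|^{-\alpha/2},\qquad F=-\mu^2,\qquad c>0,\quad 0<\alpha\le2 .
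\end{equation}
We now allow much more general resolutions. We assume only that the modes obey
\begin{equation}\label{general}
\ddot X_n+(k^2-F_a)X_n=0,\qquad\dot\psi_n=(-ik\sigma_3+\mathcal M_a)\psi_n .
\end{equation}
Here $F_a(u)$ is real symmetric and $\mathcal M_a(u)$ is real antisymmetric. Both are smooth and vanish for $|u|\ge T$, and they converge to $F$ and $i\mu\sigma_2$ in $L^1$ on compact subsets of $u\ne0$. This covers smooth plane waves with any polarization, dilaton and Ramond-Ramond fields, without NS-NS three-form. We show that \eqref{mass} then tends to infinity as $a\to0$.

Suppose instead that it is bounded along some sequence. The case $\alpha=2$ is excluded in appendix B by means of the bosons. Here we take $\beta=\alpha/2<1$ and use the fermions.

We first show that in the limit the singularity acts in the same way on all levels. Let $P_a(u_2,u_1;k)$ be the fermion propagator. It is entire in $k$. Since $\partial_u|\psi|^2=2\im k\;\psi^\dagger\sigma_3\psi$,
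\begin{equation}\label{type}
\|P_a(u_2,u_1;k)\|\le e^{|u_2-u_1|\,|\im k|}.
\end{equation}
As $\mu$ is integrable, the propagator $P$ of the singular wave extends to $u=0$ and obeys the same bound. By Montel's theorem we may assume that $P_a(T,-T;k)$ converges locally uniformly in $k$. Write the limit as $P(T,0)\,\cC(k)\,P(0,-T)$. For each $\delta$ the propagators on $\delta\le|u|\le T$ converge, so
\[
P_a(\delta,-\delta;k)\to P(\delta,0;k)\,\cC(k)\,P(0,-\delta;k).
\]
Then \eqref{type} gives $\|\cC(k)\|\le e^{4\delta|\im k|}$ for every $\delta$. By Liouville's theorem $\cC$ is constant. Setting $k=0$ shows that it is real and orthogonal.

Next we compute the two outer factors at large real $k$. Write $P(u,0)=e^{-iku\sigma_3}Y(u)$ for $u\ge0$. Then
\[
Y=\begin{pmatrix}s&b\\-\bar b&\bar s\end{pmatrix},\qquad\dot s=-\mu e^{2iku}\bar b,\qquad\dot b=\mu e^{2iku}\bar s,\qquad |s|^2+|b|^2=1 .
\]
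Let $G(u)=\int_u^T\mu(u')e^{2iku'}du'$ and $\epsilon=k^{\beta-1}$. Splitting the integral at $u'=1/k$ and integrating by parts beyond that point gives $|G(u)|\le C\epsilon$. Moreover
\begin{equation}\label{g}
g\equiv G(0)=c\,\Gamma(1-\beta)\,e^{i\pi(1-\beta)/2}(2k)^{\beta-1}(1+o(1)).
\end{equation}
Another integration by parts gives
\[
b(u)=g-G(u)\bar s(u)+\int_0^uG\,\dot{\bar s}\,du' .
\]
Since $|\dot s|\le\mu$, this shows that $b=O(\epsilon)$. Therefore $|\dot s|\le C\epsilon\mu$, and so $s(T)=1+O(\epsilon)$ and $b(T)=g+O(\epsilon^2)$. Likewise $P(0,-T)=Y_-e^{-ikT\sigma_3}$, where $Y_-$ has the same form with $\bar g$ in place of $g$.

Up to a phase, the limiting $B_n$ is the upper right block of $Y(T)\,\cC\,Y_-$. By Fatou's lemma $\sum_nn\|B_n\|^2<\infty$, so $B_n\to0$. This forces $\cC=\diag(\cC_1,\cC_2)$, with $\cC_1$ and $\cC_2$ orthogonal. The block is then $\bar g\,\cC_1+g\,\cC_2+O(\epsilon^2)$, and
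\begin{equation}
\|\bar g\,\cC_1+g\,\cC_2\|^2=16|g|^2+2\,{\rm Re}(g^2)\tr(\cC_1^T\cC_2)\ge16|g|^2\big(1-|\cos\pi\beta|-o(1)\big).
\end{equation}
For $0<\beta<1$ it follows that $n\|B_n\|^2$ is at least a positive multiple of $n^{2\beta-1}$ at large $n$. The sum diverges, which is a contradiction.

With appendix B this proves (iv). Combining it with example (a), the profile \eqref{power}, considered for all $\alpha>0$, has a resolution with bounded mass if and only if $\alpha>2$.

\section{Conclusions}

A plane wave singularity does not have to be weak for a string to cross it. Five-form flux that grows faster than $1/|u|$, in the sense of \eqref{A} and \eqref{B}, makes the world sheet evolution adiabatic to all orders, even though all volumes are crushed to zero. The string comes out with all moments of its mass finite. Its evolution is a unitary limit of smooth evolutions and is fixed by one angle, the integrated flux modulo $2\pi$. Enough flux makes a vacuum profile of any power harmless. Too little flux is an obstruction: the flux supported power laws with $\alpha<2$ are weak singularities, yet they excite the fermions without bound in every resolution of the form \eqref{general}.

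Two questions remain. We have not computed string interactions, for which the estimate of section 2.3 is only a first check. It would also be of interest to know whether an NS-NS three-form concentrated at the singularity can change the conclusion at $\alpha=2$.

\appendix

\section{Adiabatic variables}

\subsection{Diagonalization to all orders}

For a positive function $\Omega(u)$, put $y=(\Omega X+i\dot X,\ \Omega X-i\dot X)/\sqrt{2\Omega}$. The equation $\ddot X+(\Omega^2-\tilde Q)X=0$ becomes
\begin{equation}\label{first}
\dot y=(L+R)y,\qquad L=-i\Omega\sigma_3,\qquad R=\frac{\dot\Omega}{2\Omega}\sigma_1+\frac i{2\Omega}\begin{pmatrix}\tilde Q&\tilde Q\\-\tilde Q&-\tilde Q\end{pmatrix}.
\end{equation}
Here we take $\Omega=\sqrt{k^2+\mu^2}$ and $\tilde Q=Q$. For the fermions put $y=e^{i\vartheta\sigma_1/2}\psi$ with $\tan\vartheta=\mu/k$. Then \eqref{fer} takes the same form, with $R=ik\dot\mu\,\sigma_1/(2\Omega^2)$.

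The matrices $L$ and $R$ lie in the Lie algebra $\mathfrak g$ of $U(8,8)$ for bosons, and of $U(16)$ for fermions. The block diagonal and off diagonal parts of an element of $\mathfrak g$ lie in $\mathfrak g$, and the block diagonal part is anti-Hermitian.

Say that a matrix function belongs to $\cO^s$ if its $j$-th derivative in $u$ is bounded by $C_j\Omega^{s+j\rho}$ for all $j$, uniformly in $k\ge1/p$ and in $a$. Orders add under multiplication, and a derivative raises the order by $\rho$. Since $\Omega\ge1/p$, the classes increase with $s$, and $\jm\le C\Omega$. So \eqref{A} gives $\Omega^s\in\cO^s$ and $Q\in\cO^{2\rho}$. In both cases $R\in\cO^\rho$.

Suppose that $\dot y=(L+D+E)y$, where $D\in\cO^\rho$ is block diagonal, $E\in\cO^s$ is off diagonal, $s\le\rho$, and both lie in $\mathfrak g$. Define
\begin{equation}
Z=\frac{[L,E]}{4\Omega^2}=-\frac{i\sigma_3E}{2\Omega}.
\end{equation}
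Then $Z\in\cO^{s-1}$ lies in $\mathfrak g$, and $[L,Z]=-E$. Since $s-1<0$, $Z$ is bounded and $e^{tZ}\in\cO^0$ uniformly for $|t|\le1$. Substitute $y=e^Zy'$ and use
\[
e^{-Z}Ae^Z=A+\int_0^1e^{-tZ}[A,Z]e^{tZ}dt,\qquad e^{-Z}\partial_ue^Z=\int_0^1e^{-tZ}\dot Ze^{tZ}dt .
\]
The result is the exact equation
\begin{equation}\label{step}
\dot y'=(L+D+R')y',\qquad R'=\int_0^1e^{-tZ}\big([D+tE,Z]-\dot Z\big)e^{tZ}dt\ \in\ \cO^{s-(1-\rho)} .
\end{equation}
The matrix $R'$ lies in $\mathfrak g$. We add its block diagonal part to $D$ and call the rest $E$. This reproduces the hypothesis with $s$ lowered by $1-\rho$. Starting from $s=\rho$, $m$ steps give \eqref{normal}. At every step $D$, $E$ and $Z$ vanish for $|u|\ge T$, so the incoming and outgoing variables are unchanged.

\subsection{Behaviour near the singularity}

Now fix $k\ge0$ and work in $|u|\le\delta$, where $\mu\ge1$ by \eqref{lower}. The variables \eqref{z} obey \eqref{first} with $\Omega=\mu$. For bosons $\tilde Q=Q-k^2$, and for fermions $R=-ik\sigma_2$. Define the classes $\cO^s$ with this $\Omega$, allowing the constants to depend on $k$. Then $R\in\cO^\rho$, and its block diagonal part lies in $\cO^{2\rho-1}$. One step of \eqref{step} gives
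\[
z=e^Zz',\qquad\|Z\|\le C\mu^{\rho-1},\qquad\dot z'=(-i\mu\sigma_3+R'')z',\qquad\|R''\|\le C\mu^{2\rho-1}.
\]
By \eqref{lower}, $\|Z\|\le C\delta^{(1-\rho)/\rho}$. In a resolution $1\le\mu_a\le C\jm$, so $\mu_a^{2\rho-1}\le C(1+\mu^{2\rho-1})$. The Dyson series around the unitary evolution generated by $-i\mu\sigma_3$ now gives \eqref{near}, with
\begin{equation}
\varepsilon(\delta)=C\delta^{(1-\rho)/\rho}+C\int_{-\delta}^\delta(1+\mu^{2\rho-1})\,du .
\end{equation}
This tends to zero by \eqref{B}. In particular $z$ is bounded near the origin. For $k=0$, since the equation is regular away from the origin, this gives \eqref{xbound}.

\section{The scale invariant singularity}

Let $F=-\lambda h(u)^2/u^2$ with $\lambda>0$, and let $h=1$ for $|u|\le\delta_0$. We use only the bosonic equation in \eqref{general}, so it does not matter which field supports the wave. Suppose that \eqref{mass} is bounded along a sequence $a\to0$. Then the matrices $\cT_{n}\in U(8,8)$ are bounded uniformly in $n$ and $a$.

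\subsection{The limit at the singularity}

We need Cartwright's theorem and the Phragm\'en-Lindel\"of bound \cite[chapters 10 and 6]{Boas}. Together they state that an entire function of exponential type at most $\sigma\le\pi/2$, bounded by $K$ at the integers, is bounded by $AKe^{\sigma|\im\zeta|}$ at every complex $\zeta$, with $A$ an absolute constant.

Let $g$ be entire of type at most $\sigma\le\pi p/4$, with $|g(n/p)|\le K|n|$ for $n\ne0$. Apply the theorem to $(g(k)-g(2/p))/(k-2/p)$ at the points $k=n/p$ with $n$ odd. This gives
\begin{equation}\label{cart}
|g(k)|\le A_pK(1+|k|)\,e^{\sigma|\im k|},
\end{equation}
where $A_p$ depends only on $p$.

Let $P_a(\delta,-\delta;k)$ be the propagator of $(X,\dot X)$. It is entire and even in $k$, real for real $k$, of type at most $2\delta$, and of determinant one. In the variables $y$ of section 4.1 the propagators on $\delta\le|u|\le T$ are bounded uniformly in $n$ and $a$, by \eqref{first} with $\Omega=k$. Converting to $(X,\dot X)$ costs one power of $k$, so $\|P_a(\delta,-\delta;n/p)\|\le K_\delta|n|$.

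By \eqref{cart} and Montel's theorem, a subsequence of the $P_a(\delta,-\delta;k)$ converges locally uniformly in $k$ for one small $\delta$. It then converges for all $\delta$, because the propagators away from the origin converge. By \eqref{cart} the limit has type at most $2\delta$ for all small $\delta$.

Put $\nu^2=\frac14-\lambda$, so that $0<\nu<\frac12$, or $\nu=0$, or $\nu$ is imaginary. For $0<u\le\delta_0$ define
\[
j_\nu=\Gamma(1+\nu)(k/2)^{-\nu}\sqrt u\,J_\nu(ku),\qquad f_1=\frac{j_\nu+j_{-\nu}}2,\qquad f_2=\frac{j_\nu-j_{-\nu}}{2\nu}.
\]
Here and below, formulae at $\nu=0$ are understood as limits. The functions $f_1,f_2$ are real solutions with unit Wronskian. They and their $u$ derivatives are entire and even in $k$, of type at most $u$.

Write $X=f_1(|u|)c_1^\pm+f_2(|u|)c_2^\pm$ on the two sides of the origin. The limiting propagator defines a matrix $\cC(k)$ by $c^+=\cC(k)c^-$. It does not depend on $\delta$, and it is invertible, even, and real for real $k$. Its type is at most $4\delta$ for every small $\delta$, and is therefore zero.

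\subsection{The Bogoliubov coefficients}

For $k>0$ the solution proportional to $\sqrt u\,H^{(1)}_\nu(ku)$ is $f=f_1+mf_2$. From $H^{(1)}_\nu\propto J_{-\nu}-e^{-i\pi\nu}J_\nu$ one finds
\[
m=\nu\coth\Big[\nu\Big(t-\frac{i\pi}2\Big)\Big],\qquad t=\log\frac k2+\frac1{2\nu}\log\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\in\mathbb R .
\]
With $\Delta=\cosh2\nu t-\cos\pi\nu$, this gives
\begin{equation}\label{m}
{\rm Re}\,m=\frac{\nu\sinh2\nu t}\Delta,\qquad\im m=\frac{\nu\sin\pi\nu}\Delta,\qquad|m|^2=\frac{\nu^2(\cosh2\nu t+\cos\pi\nu)}\Delta .
\end{equation}

Let $\hat\cT$ be the matrix $\cC$ written in the basis $(f,\bar f)$ on the left and $(\bar f,f)$ on the right. At large $k$ the functions $f$ and $\bar f$ are pure waves at $|u|=\delta_0$, and $F$ is bounded beyond that point. Hence the limiting $\cT_n$ equals $\hat\cT$ multiplied on each side by a diagonal unitary plus $O(1/k)$. By Fatou's lemma the limiting $B_n$ tends to zero. So at $k=n/p$ the matrix $\hat\cT$ is bounded, and its upper right block $\hat B$ tends to zero.

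The change of basis then gives $\|\cC(n/p)\|\le C(1+|m|^2)/\im m$, which is $O(n)$ by \eqref{m}. Apply \eqref{cart} to $\cC$ and let $\sigma\to0$. By Liouville's theorem $\cC$ is at most linear in $k$. Being even, it is constant.

Expanding $\cC\,(1,\bar m)^T$ in the vectors $(1,\bar m)^T$ and $(1,m)^T$ gives
\[
\hat B=\frac{m\,\cC_{11}+|m|^2\cC_{12}-\cC_{21}-\bar m\,\cC_{22}}{2i\im m},
\]
where the $\cC_{rs}$ are real $8\times8$ blocks. The imaginary part of $2i\hat B$ is $\cC_{11}+\cC_{22}$, which must therefore vanish. By \eqref{m} the real part is then
\begin{equation}\label{last}
\frac{2\nu\sinh2\nu t\;\cC_{11}+\cosh2\nu t\;(\nu^2\cC_{12}-\cC_{21})+\cos\pi\nu\;(\nu^2\cC_{12}+\cC_{21})}{\nu\sin\pi\nu}.
\end{equation}
This must tend to zero along the points $t_n$ corresponding to $k=n/p$, for which $t_n\to\infty$ and $t_{n+1}-t_n\to0$. There are three cases.
\begin{itemize}
\item If $\nu$ is imaginary, \eqref{last} is periodic in $t$ and must vanish identically. As $\cos\pi\nu\ne0$, this gives $\cC=0$.
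\item If $\nu=0$, \eqref{last} is the polynomial $[4t\,\cC_{11}+2\,\cC_{12}-(2t^2+\pi^2/2)\,\cC_{21}]/\pi$. Again $\cC=0$.
\item If $0<\nu<\frac12$, the coefficient of $e^{2\nu t}$ and the constant term must both vanish. This gives $\cC_{21}=-\nu^2\cC_{12}$ and $\cC_{11}=-\cC_{22}=-\nu\,\cC_{12}$. The second block row of $\cC$ is then $\nu$ times the first.
\end{itemize}
In every case $\cC$ is not invertible, which is a contradiction. Hence the mass diverges as $a\to0$.

\end{document}
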